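# Parity changes of the partition function

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and statement of results

Let $p(n)$ be the number of partitions of $n$, with $p(0)=1$ and $p(x)=0$ unless $x$ is a nonnegative integer. Ramanujan found arithmetic progressions on which $p(n)$ is divisible by $5$, $7$ and $11$. Ono [O1] showed that such progressions exist for every prime $m\ge5$, and Ahlgren [A] extended this to every $m$ coprime to $6$. Choi [Cho] has recently proved Newman's conjecture for these moduli: $p(n)$ falls infinitely often in every class modulo $m$.

The primes $2$ and $3$ behave differently, since by a theorem of Radu [R] they admit no such congruences. For $m=2$, the computations of Parkin and Shanks [P-S] suggest that consecutive values behave like independent tosses of a coin (see [O2, §1]).

CONJECTURE (Parkin and Shanks). *For each $k\ge1$, the block*
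$$\big(p(n),p(n+1),\dots,p(n+k-1)\big)\pmod 2$$
*takes each of its $2^k$ possible values with limiting frequency $2^{-k}$.*

Most work on this conjecture concerns $k=1$. Kolberg [K] proved that both parities occur infinitely often. Nicolas, Ruzsa and Sárközy [N-R-S] showed that each occurs for at least $X^{1/2-\epsilon}$ integers $n\le X$. Later refinements, such as [B-G-S], kept the exponent $1/2$, until Wang [W] raised it to $3/4$.

These counts say nothing about the joint behavior of neighboring values, because the odd values might occur in long runs. The basic two-point statistic is
$$R_h(X):=\#\{0\le n\le X\ :\ p(n+h)\not\equiv p(n)\pmod 2\},$$
which the conjecture predicts is asymptotic to $X/2$. The method of [N-R-S] gives $R_h(X)\gg X^{1/2-\epsilon}$ (see the remark in Section 2), and we know of no better exponent in the literature. Here we pass this square-root barrier for every shift $h$. Put
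$$\sigma_0:=\frac{1+\sqrt3}{4}=0.6830\ldots$$

THEOREM 1. *Let $h$ be a positive integer and let $\sigma<\sigma_0$. For every sufficiently large $X$, the inequality*
$$R_h(Y)\ge Y^{\sigma}$$
*holds for at least one of $Y=X$ and $Y=X^{\sqrt3}$. In particular,*
$$\limsup_{X\to\infty}\frac{\log R_h(X)}{\log X}\ge\frac{1+\sqrt3}{4}.$$

Thus the inequality holds for a set of $Y$ of lower density at least $1/2$ on the $\log\log$ scale. Taking $h=1$ shows that the blocks (even, odd) and (odd, even) each occur $\gg Y^\sigma$ times at these scales. More generally, every fixed linear relation among consecutive parities fails this often.

COROLLARY 2. *Let $k$ be a positive integer and let $\sigma<\sigma_0$. For every sufficiently large $X$ there is a $Y\in\{X,X^{\sqrt3}\}$ with the following properties.*

(i) *For every nonempty $I\subseteq\{0,\dots,k-1\}$ and each $r\in\{0,1\}$,*
$$\#\Big\{0\le n\le Y\ :\ \sum_{i\in I}p(n+i)\equiv r\pmod 2\Big\}\ge Y^\sigma .$$

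(ii) *The parity blocks of length $k$ which occur for at least $Y^\sigma$ integers $n\le Y$ affinely span $\mathbb F_2^k$. In particular, there are at least $k+1$ of them.*

Theorem 1 comes from the fact that a shortage of parity changes at one scale forces an abundance of them at a larger one.

THEOREM 3. *Let $h$ be a positive integer, let $1/2<\alpha\le7/10$, and let $\epsilon>0$. If $X$ is sufficiently large and $R_h(X)\le X^\alpha$, then*
$$R_h\big(X^{4\alpha-1+\epsilon}\big)\ge X^{\alpha+1/2}.$$

These results fall well short of the Parkin–Shanks conjecture. We do not obtain positive density, we do not obtain the bound of Theorem 1 at every scale, and we do not show that every block occurs. The method also does not decide whether $3\mid p(n)$ infinitely often, a question left open in [O1].

The proof rests on two formulas modulo $2$ for the coefficients of $\eta^{1-Q}(24z)$, where $Q$ is a large power of $2$. One is a sum of about $\sqrt Q$ partition numbers with large arguments, and it rarely changes from one coefficient to the next unless $p(n)$ often changes parity. The other involves only small arguments, and it shows that the coefficients change very often.

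The use of Faber polynomials together with multiplication by theta series follows Wang [W], whose theorem we also apply. The identity we use belongs to the family studied by Judge, Keith and Zanello [J-K-Z] and Chen [Che]. Cancellation is controlled by the divisor bound, as in [N-R-S], and the sieve argument follows Friedlander [F]. Section 2 contains the identity and the sieve estimate, Section 3 proves the theorems, and Section 4 gives examples.

## 2. Preliminaries

Let $q:=e^{2\pi iz}$, and let $\eta(z)$ be Dedekind's eta-function. By Euler's identities, the reductions of $\eta(24z)$ and its reciprocal in $\mathbb F_2((q))$ are
$$\theta:=\sum_{\substack{s\ge1\\ (s,6)=1}}q^{s^2},\qquad f:=\frac1\theta=\sum_{N}c(N)q^N,\qquad c(N):=p\Big(\frac{N+1}{24}\Big)\bmod 2 .\tag{1}$$
Note that $c(N)=0$ unless $N\ge-1$ and $N\equiv-1\pmod{24}$. Since $f=q^{-1}+\cdots$, for each $n\ge1$ there is a unique $f_n\in\mathbb F_2[f]$ with $f_n=q^{-n}+O(q)$.

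The next result is the classical replicability of $j(3z)^{1/3}$. The proof is the one given for prime $n$ in [W, §2].

PROPOSITION 4. *If $n$ and $M$ are coprime positive integers and $3\nmid n$, then the coefficient of $q^M$ in $f_n$ is $c(nM)$.*

*Proof.* Let $E_4$ be the normalized Eisenstein series of weight $4$, and put
$$\gamma(z):=\frac{E_4(3z)}{\eta^8(3z)}=\sum_N C(N)q^N=q^{-1}+248q^2+\cdots .$$
Then $\gamma\equiv f\pmod2$. Moreover, $\gamma$ is a modular function on $\Gamma_0(9)$ which is holomorphic in the upper half-plane and invariant under $z\mapsto-1/9z$. Its exponents are all $\equiv-1\pmod 3$. Its Hecke transform is
$$\gamma_n(z):=\sum_{ad=n}\ \sum_{b=0}^{d-1}\gamma\Big(\frac{az+b}{d}\Big)=\sum_M\ \sum_{a\mid(n,M)}\frac na\,C\Big(\frac{nM}{a^2}\Big)q^M=q^{-n}+O(q).$$
Since $3\nmid n$, this function is also modular on $\Gamma_0(9)$ and invariant under $z\mapsto-1/9z$, and its exponents are all $\equiv-n\pmod3$.

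Subtract from $\gamma_n$ an integral combination of the powers $\gamma^k$ with $k\equiv n\pmod3$, chosen to cancel the principal part. The difference vanishes at $\infty$, and hence at $0$. It is multiplied by a constant under $z\mapsto z+1/3$, so it also vanishes at the remaining cusps $1/3$ and $2/3$. It is therefore zero. Thus $\gamma_n$ reduces to $f_n$ modulo $2$, and for $(n,M)=1$ its $M$th coefficient is $nC(nM)$. This is congruent to $c(nM)$, both being even when $n$ is even. $\square$

From now on $Q$ denotes a number $2^j$ with $j\ge3$ odd, so that $Q\equiv8\pmod{24}$. Put
$$\mathcal N_Q:=\{Q-u^2\ :\ 1\le u<\sqrt Q,\ (u,6)=1\}.$$
Every $n\in\mathcal N_Q$ satisfies $n\equiv7\pmod{24}$. If a prime $\ell$ divides such an $n$, then $2$ is a square modulo $\ell$, and so $\ell\equiv\pm1\pmod8$.

PROPOSITION 5. *In $\mathbb F_2((q))$ we have*
$$f^{Q-1}=\theta(q)f(q^Q)=\sum_{n\in\mathcal N_Q}f_n .\tag{2}$$

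*Proof.* The first equality holds because $f^Q=f(q^Q)$. Since $f(q^Q)=q^{-Q}+O(q^{23Q})$ and $Q$ is not a square, we have
$$\theta(q)f(q^Q)=\sum_{n\in\mathcal N_Q}q^{-n}+O(q).$$
The two outer members of (2) therefore differ by a polynomial in $f$ which is $O(q)$, and such a polynomial is zero. $\square$

Fix $h$ and put $H:=24h$ and $J:=HQ$. Implied constants may depend on $h$. For a positive integer $w$ define
$$\mathcal D_w:=\{N\in\mathbb Z\ :\ c(N)\ne c(N-Hw)\},\qquad D_w(X):=\#\{N\in\mathcal D_w: N\le X\}.$$
Thus $\mathcal D_w$ is the support of $(1+q^{Hw})f$. Its elements are at least $-1$ and are $\equiv-1\pmod{24}$. For $X\ge1$ we have
$$D_1(X)\le R_h(X)+h,\qquad D_{2w}(X)\le2D_w(X).\tag{3}$$
The second inequality holds because $N\in\mathcal D_{2w}$ implies that $N$ or $N-Hw$ lies in $\mathcal D_w$.

*Remark.* We have $\theta\cdot(1+q^H)f=1+q^H$ and $-1\in\mathcal D_1$. Hence every large $s$ coprime to $6$ satisfies $s^2-s'^2=N+1$ for some positive integer $s'$ and some positive $N\in\mathcal D_1$. The divisor bound now gives $R_h(X)\gg X^{1/2-\epsilon}$.

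Define $b(M)\in\mathbb F_2$ by
$$\sum_M b(M)q^M:=(1+q^H)f^{Q-1}.\tag{4}$$
We call an integer $M$ *admissible* if $M>H$ and $M(M-H)$ is coprime to every $n\in\mathcal N_Q$.

PROPOSITION 6. *The number of admissible $M\le P$ with $b(M)=1$ is at most $H\sqrt Q\,D_1(PQ)$.*

*Proof.* By Propositions 4 and 5, an admissible $M$ satisfies
$$b(M)=\sum_{n\in\mathcal N_Q}\big(c(Mn)+c(Mn-Hn)\big).$$
If $b(M)=1$, then $c(Mn)\ne c(Mn-Hn)$ for some $n\in\mathcal N_Q$. Passing from one argument to the other in steps of $H$, we find an $N\in\mathcal D_1$ with
$$(M-H)n<N\le Mn\le PQ .$$
Each pair $(n,N)$ allows at most $H$ values of $M$. $\square$

To use this bound we need a supply of admissible integers. We recall the lower bound linear sieve, in the case where the level is the $5/2$ power of the sifting limit (see [I], or [F-I, Chs. 11 and 12]).

THEOREM (Rosser and Iwaniec). *Let $\mathcal P$ be a set of primes. Let $g$ be a multiplicative function with $0<g(\ell)<1$ on $\mathcal P$, and suppose that for some constant $K$*
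$$\prod_{\substack{\ell\in\mathcal P\\ x\le\ell<x'}}(1-g(\ell))^{-1}\le\frac{\log x'}{\log x}\Big(1+\frac K{\log x}\Big)\qquad(2\le x<x').$$
*Let $\Pi$ be the product of the primes of $\mathcal P$ below $z$. If $z$ is large, then there are real numbers $\lambda_d$ with $|\lambda_d|\le1$, supported on the divisors $d\le z^{5/2}$ of $\Pi$, such that*
$$\sum_{d\mid n}\lambda_d\le0\quad\text{whenever }(n,\Pi)>1,\qquad\qquad\sum_d\lambda_dg(d)\gg\prod_{\ell\mid\Pi}(1-g(\ell)).$$

PROPOSITION 7. *Suppose that $Q$ is large, that $P\ge Q^{31/10}$, and that $W\le Q^{1/20}$ is a positive integer. The number of integers $M$ coprime to $H$, with $H<M\le P$, for which none of*
$$M,\ M+J,\ \dots,\ M+(W-1)J\tag{5}$$
*is admissible is $\ll P(\log Q)^{10}/W$.*

*Proof.* Put $z:=Q^{3/5}$. We treat separately the three kinds of prime which can divide an element of $\mathcal N_Q$.

A prime dividing $H$ does not divide $(M+iJ)(M+iJ-H)$, because $H\mid J$ and $(M,H)=1$.

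Each $n\in\mathcal N_Q$ has at most one prime factor $\ell\ge z$, so there are at most $\sqrt Q$ such primes. The number of $M\le P$ for which one of them divides $(M+iJ)(M+iJ-H)$ for some $0\le i<W$ is
$$\ll\sqrt Q\cdot WP/z=PWQ^{-1/10}\le P/W .$$

The remaining primes are less than $z$ and lie in the set $\mathcal P$ of primes $\ell\equiv\pm1\pmod8$ with $\ell\nmid H$. Take $g(\ell):=2/\ell$. The hypothesis of the sieve holds by Mertens' theorem for arithmetic progressions, and so
$$\mu:=\sum_d\lambda_dg(d)\gg1/\log Q .$$
Let $\chi_d(M)$ be the indicator function of the condition $d\mid M(M-H)$. It selects $\tau(d)$ classes modulo $d$, where $\tau$ is the divisor function, and it has mean $g(d)$. Put
$$T(M):=\sum_{0\le i<W}\ \sum_d\lambda_d\chi_d(M+iJ).$$
If $T(M)>0$, then $(M+iJ)(M+iJ-H)$ is coprime to $\Pi$ for some $i$. It therefore suffices to bound the number of $M$ with $T(M)\le0$, which we do by estimating the variance of $T$.

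For $e\mid\Pi$ define
$$\rho_e(k):=\prod_{\ell\mid e}\frac\ell4\,\#\big\{(t,t')\in\{0,H\}^2\ :\ t-t'\equiv kJ\pmod\ell\big\}.$$
Counting residue classes by the Chinese remainder theorem, with $e=(d,d')$, gives
$$\sum_{1\le M\le P}\big(\chi_d(M+iJ)-g(d)\big)\big(\chi_{d'}(M+i'J)-g(d')\big)
=Pg(d)g(d')\big(\rho_e(i-i')-1\big)+O\big(\tau(d)\tau(d')\big).$$
Since $(J,e)=1$, the function $\rho_e$ is nonnegative, has period $e$, and has mean $1$. The sum of $\rho_e-1$ over any interval is therefore at most $e$ in absolute value. Summing over $i,i'$ and over $d,d'\le Q^{3/2}$, we obtain
$$\sum_{1\le M\le P}\big(T(M)-W\mu\big)^2\ll PW\sum_{d,d'\mid\Pi}g(d)g(d')(d,d')+W^2Q^3(\log Q)^2 .$$
The sum on the right equals $\prod_{\ell\mid\Pi}(1+8/\ell)\ll(\log Q)^8$, and the last term is $\ll PW$. Hence the number of $M\le P$ with $T(M)\le0$ is
$$\ll \frac{PW(\log Q)^8}{(W\mu)^2}\ll \frac{P(\log Q)^{10}}{W}.\qquad\square$$

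## 3. Proof of the results

We shall use the following result [W, Th. 1.1].

THEOREM (Wang). *The number of $n\le X$ for which $p(n)$ is odd is $\gg X^{3/4}/(\log X\log\log X)$.*

*Proof of Theorem* 3. Fix $\delta>0$ with
$$\delta\le\min\Big(\frac1{100},\ \frac{2\alpha-1}{10},\ \frac\epsilon6\Big),$$
and put $\kappa:=\delta/10$ and $Z:=X^{\alpha+\delta}$. Implied constants may depend on $h$, $\alpha$ and $\delta$. By (3) and the hypothesis,
$$D_1(X)\le2X^\alpha<Z.\tag{6}$$

We first find a shift $w$ for which $\mathcal D_w$ is slightly denser than (6) allows $\mathcal D_1$ to be. Put $L:=\lceil1/\kappa\rceil$ and $X_i:=3^{i-L}X$ for $0\le i\le L$. If $w\ge X$, then $D_w(X_i)$ is the number of $N\le X_i$ with $c(N)=1$. Since $\alpha+\delta<3/4$, Wang's theorem shows that this exceeds $Z$.

Let $w_i$ be the least power of $2$ with $D_{w_i}(X_i)\ge Z$. By (3) and (6),
$$Z\le D_{w_i}(X_i)<2Z,\qquad 2X\ge w_0\ge w_1\ge\dots\ge w_L\ge2 .$$
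Some $i<L$ therefore has $w_i/w_{i+1}\le X^\kappa$. For this $i$ put $w:=w_i$ and $y:=X_i$, so that $X\ll y\le X/3$. Repeated use of (3) gives
$$Z\le D_w(y)<2Z,\qquad D_w(3y)\le\frac{w_i}{w_{i+1}}D_{w_{i+1}}(X_{i+1})\le2X^\kappa Z.\tag{7}$$

Now choose $Q=2^j$, with $j$ odd, so that
$$X^{2\alpha-1+2\delta+6\kappa}\le Q<4X^{2\alpha-1+2\delta+6\kappa}.$$
Then $Q>H$, and
$$\sqrt{Qy}\asymp ZX^{3\kappa}.\tag{8}$$
Put $W:=\lfloor X^{\delta/2}\rfloor$. Our conditions on $\delta$ give $W\le Q^{1/20}$ and $Q\le4X^{0.426}$. The latter implies $2Qy\ge Q^{31/10}$, so Proposition 7 applies with $P=2Qy$.

By (2) and (4), for every positive integer $v$ we have
$$(1+q^{vJ})\sum_Mb(M)q^M=(1+q^H)\,\theta(q)\sum_{N\in\mathcal D_v}q^{QN}.$$
In other words, $b(M)+b(M-vJ)$ is the parity of the number of representations
$$M=t+s^2+QN,\qquad t\in\{0,H\},\quad s\ge1,\quad(s,6)=1,\quad N\in\mathcal D_v.\tag{9}$$

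We use this with $v=w$ to show that $b(M)=1$ for many $M$. Consider the pairs $(s,N)$ with
$$N\in\mathcal D_w,\quad N\le y,\quad1\le s\le\sqrt{Qy},\quad(s,6)=1,\quad(s^2+QN,H)=1 .$$
If $(s,6)=1$, then $s^2+QN\equiv17\pmod{24}$. Each prime $\ell\ge5$ dividing $H$ excludes at most two classes of $s$ modulo $\ell$. By (7) and (8), the number of these pairs is therefore
$$\gg Z\sqrt{Qy}\asymp Z^2X^{3\kappa}.$$

For such a pair put $M:=s^2+QN\le2Qy$, and suppose that $M$ has a second representation $(t',s',N')$ of the form (9). Then $N'\le2y$ and
$$(s-s')(s+s')=t'+Q(N'-N).$$
The right side is nonzero. Indeed, since $0<H<Q$, its vanishing would force $t'=0$, $N'=N$ and $s'=s$. By the divisor bound, each choice of $(N,N',t')$ allows $\ll X^\kappa$ values of $s$. By (7), the number of pairs with a second representation is then $\ll Z^2X^{2\kappa}$, which is negligible.

Thus $\gg Z\sqrt{Qy}$ integers $M\le2Qy$ coprime to $H$ have exactly one representation. For each of them, one of $b(M)$ and $b(M-wJ)$ equals $1$, and $M-wJ$ is also coprime to $H$. Since $b$ vanishes below $-Q$, only $O(Q)$ integers $M\le H$ have $b(M)=1$, and $Q=o(Z\sqrt{Qy})$. It follows that
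$$\mathcal B:=\{H<M\le2Qy\ :\ (M,H)=1,\ b(M)=1\}\quad\text{satisfies}\quad\#\mathcal B\gg Z\sqrt{Qy}.\tag{10}$$

We next pass from $\mathcal B$ to admissible integers, using the fact that $b$ seldom changes along progressions of difference $J$. Take $v=1$ in (9). If $M\le3Qy$, then $s\le2\sqrt{Qy}$ and $N\le3y\le X$. Hence (6) gives
$$\#\{M\le3Qy\ :\ b(M)\ne b(M-J)\}\ll X^\alpha\sqrt{Qy}.$$
For $M\in\mathcal B$ the terms of (5) are at most $3Qy$. The number of $M\in\mathcal B$ for which $b$ is not identically $1$ on (5) is therefore
$$\ll WX^\alpha\sqrt{Qy}\le X^{-\delta/2}Z\sqrt{Qy}.$$
By Proposition 7 and (8), the number of $M\in\mathcal B$ for which (5) has no admissible term is
$$\ll\frac{Qy(\log X)^{10}}{W}\ll X^{3\kappa-\delta/2}(\log X)^{10}\,Z\sqrt{Qy}.$$

Since $3\kappa<\delta/2$, both quantities are negligible compared with (10). For every remaining $M\in\mathcal B$, the progression (5) contains an admissible $M'$ with $b(M')=1$. Each $M'$ arises from at most $W$ values of $M$. So there are $\gg Z\sqrt{Qy}/W$ admissible $M'\le3Qy$ with $b(M')=1$.

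Proposition 6 now gives
$$D_1(3Q^2y)\gg\frac{Z\sqrt y}{W}\gg X^{\alpha+1/2+\delta/2}.$$
Finally, for large $X$ we have
$$3Q^2y\le16X^{4\alpha-1+4\delta+12\kappa}\le X^{4\alpha-1+\epsilon},$$
and the theorem follows from the first inequality in (3). $\square$

*Proof of Theorem* 1. We may assume that $\sigma>1/2$. The condition $\sigma<\sigma_0$ is equivalent to each of
$$4\sigma-1<\sqrt3\qquad\text{and}\qquad\sigma+\tfrac12>\sqrt3\,\sigma .$$
Suppose that $X$ is large and $R_h(X)<X^\sigma$. Theorem 3, with $\alpha=\sigma$ and $\epsilon=\sqrt3-4\sigma+1$, gives
$$R_h(X^{\sqrt3})\ge X^{\sigma+1/2}\ge\big(X^{\sqrt3}\big)^\sigma.\qquad\square$$

*Proof of Corollary* 2. Every polynomial in $\mathbb F_2[x]$ with constant term $1$ divides some $1+x^h$. We may therefore choose $h$ so that $(1+x)A(x)$ divides $1+x^h$ for every $A$ of degree less than $k$ with $A(0)=1$. Fix $\sigma'$ with $\max(\sigma,0)<\sigma'<\sigma_0$. By Theorem 1, there is a $Y\in\{X,X^{\sqrt3}\}$ with $R_h(Y)\ge Y^{\sigma'}$.

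Translating $I$ changes the count in (i) by at most $k$, so we may assume that $0\in I$. Put
$$A(x):=\sum_{i\in I}x^i,\qquad u(n):=\sum_{i\in I}p(n+i)\bmod2 .$$
Let $x$ act on sequences as the shift $n\mapsto n+1$. The choice of $h$ shows that $p(n)+p(n+h)$ is congruent to a sum of terms $u(n+i)+u(n+i+1)$ with $0\le i<h$.

If $n$ is counted by $R_h(Y)$, then $u$ consequently takes both values on $\{n,\dots,n+h\}$. Each value is therefore taken $\gg Y^{\sigma'}$ times up to $Y$, which proves (i).

The same estimate shows that the complement of each affine hyperplane of $\mathbb F_2^k$ contains a block which occurs $\gg Y^{\sigma'}$ times. This proves (ii). $\square$

## 4. Examples

We write out the first two cases of Proposition 5 by comparing coefficients of $q^{24n+17}$. Throughout, $\omega$ runs over the generalized pentagonal numbers $0,1,2,5,7,12,\dots$.

*Case where $Q=8$.* Here $\mathcal N_8=\{7\}$. For every nonnegative $n\not\equiv6\pmod7$ we have
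$$p(7n+5)\equiv\sum_\omega p\Big(\frac{n+1-\omega}8\Big)\pmod2 .$$
This is a form of the congruence for $p(7n+5)$ in [J-K-Z]. For $0\le n\le5$ the left side takes the values
$$7,\ 77,\ 490,\ 2436,\ 10143,\ 37338,$$
which are odd exactly when $n+1$ is pentagonal. The congruence fails at $n=6$, since $p(47)=124754$ is even while $7$ is pentagonal. So the coprimality condition in Proposition 4 cannot be dropped, and this is why Proposition 7 is needed.

*Case where $Q=32$.* Here $\mathcal N_{32}=\{7,31\}$. Whenever $24n+17$ is positive and coprime to $217$, we have
$$p(7n+5)+p(31n+22)\equiv\sum_\omega p\Big(\frac{n+2-\omega}{32}\Big)\pmod2 .$$
For instance, $p(5)+p(22)=1009$ is odd and $p(12)+p(53)=330008$ is even.

*Partitions with forbidden parts.* Let $\mathcal A$ be a finite set of positive integers, and let $p_{\mathcal A}(n)$ count the partitions of $n$ with no part in $\mathcal A$. Its generating function is
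$$\prod_{a\in\mathcal A}(1-q^a)\sum_{n\ge0}p(n)q^n .$$
Modulo $2$, a translate of $p_{\mathcal A}(n)$ is therefore one of the sums in Corollary 2, and we obtain the following.

COROLLARY 8. *Let $\sigma<\sigma_0$. For every sufficiently large $X$ there is a $Y\in\{X,X^{\sqrt3}\}$ such that $p_{\mathcal A}(n)$ takes each parity for at least $Y^\sigma$ integers $n\le Y$.*
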